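\documentclass[amsmath,amssymb,aps,pra]{revtex4}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\HH}{\mathfrak H}
\newcommand{\KK}{\mathfrak K}
\begin{document}

\title{COMPLETELY POSITIVE EXTENSIONS OF ARBITRARY NONLINEAR MASTER EQUATIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every well-posed nonlinear master equation with a continuous right-hand side, on any separable Hilbert space, extends to entangled systems as a continuous, local, completely positive dynamics that never increases entanglement. This includes the essentially dissipative equations, which have no Polchinski extension. The infimum of the mixing produced by such extensions equals the total variation of the local spectrum. We also show that continuity of the evolution alone does not guarantee an extension.
\end{abstract}

\maketitle

\section{Introduction}

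A nonlinear law of motion for a density matrix does not say how the system evolves when it is entangled with a distant partner. For nonlinear von Neumann equations a consistent rule is known: the unitary propagator of the reduced state is applied to the joint state \cite{Polchinski,Jordan,CK}. Gheorghiu-Svirschevski \cite{GS} examined this Polchinski extension for the wider class
\begin{equation}\label{source}
\dot\rho=-i[T(\rho),\rho]+\{\Gamma(\rho),\rho\},\qquad T=T^\dagger,\quad \Gamma=\Gamma^\dagger .
\end{equation}
By Theorem 2 of ref.~\cite{GS}, it is completely positive exactly when the dissipative term is non-essential, i.e., can be rewritten as a commutator. Every equation that changes the spectrum of $\rho$ is thereby excluded. That paper leaves open whether such equations have some other extension, with a continuous and nonincreasing degree of entanglement.

Answers are available for special classes. Equations given in Lindblad form with a regular state-dependent generator, as in mean-field theory \cite{AM}, extend in the obvious way. Convex quasi-linear evolutions are treated in ref.~\cite{RC}. Steepest entropy ascent has a composite equation \cite{BGP,RB} in which the local evolution depends on the correlations, so that it is not local in the sense of ref.~\cite{GS}. The closest general results concern single trajectories in finite dimension. Cai, Govindarajan and Junge showed that every allowed velocity at a given state is produced by some Lindblad generator \cite{CGJ1}. They obtain continuous time-dependent generators for $C^2$ trajectories with continuous eigenspaces and isolated changes of rank \cite{CGJ2}. Hu and Jordan \cite{HJ} give a construction for trajectories with a differentiable eigendecomposition. An extension requires more: all trajectories must be lifted together, consistently in time and continuously in the initial state, through level crossings and changes of rank.

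Here we solve the extension problem for all equations with a continuous right-hand side, in finite or infinite dimension. Theorem 1 lifts every absolutely continuous trajectory to a divisible family of channels that depends continuously on the trajectory. It needs no hypothesis on rank or eigenvectors, because it constructs the channels directly, even where their generators diverge. Theorem 2, our main result, turns this lift into an extension. Theorem 3 replaces the obstruction of ref.~\cite{GS} by a sharp quantitative bound on all extensions. Theorem 4 identifies the regularity that a trajectory must have. As in ref.~\cite{GS}, mixed states are regarded as elementary and remote collapse is not assumed, so the linearity argument of ref.~\cite{SBG} does not apply.

\section{Physical requirements on an extension}

All Hilbert spaces are separable, and $\hbar=1$. The operator, trace and Hilbert--Schmidt norms are $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$. The set $D(\HH)$ of density matrices carries the trace norm. The support of $\rho$ is $\HH_\rho$, with projector $P_\rho$. A {\it channel} is a linear, completely positive, trace preserving map. We identify $\HH\otimes\bar\HH$ with the Hilbert--Schmidt operators and write $\Psi_\rho$ for the projector on the vector $\rho^{1/2}$, which purifies $\rho$.

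A {\it dynamics} on $\HH$ is a jointly continuous map $(t,\rho)\mapsto g_t(\rho)\in D(\HH)$, $t\ge0$, with $g_0=\id$ and $g_{t+s}=g_t\circ g_s$.\\

{\it {\bf Definition 1} (well-behaved extension): An extension of $g_t$ assigns to every environment $\KK$ a dynamics $g^K_t$ on $\HH\otimes\KK$. It is well-behaved if, for all states $R$, $\rho$, $\omega$:

i) $\Tr_K g^K_t(R)=g_t(\Tr_KR)$ and $\Tr_H g^K_t(R)=\Tr_HR$;

ii) $g^K_t(\rho\otimes\omega)=g_t(\rho)\otimes\omega$;

iii) $g^{K'}_t\circ(\id\otimes{\cal N})=(\id\otimes{\cal N})\circ g^K_t$ for every channel $\cal N$ from $\KK$ to $\KK'$;

iv) every functional that is nonincreasing under local channels, in particular every entanglement measure, is nonincreasing under $g^K_t$.}\\

Conditions (i) and (ii) are nonlinear complete positivity as defined in refs.~\cite{CK,GS}. Condition (iv), together with continuity, is the entanglement requirement of ref.~\cite{GS}. Condition (iii) is an additional demand: the joint state must not depend on whether a remote operation precedes or follows the local evolution.

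By a {\it path} we mean a map $p:[0,\tau]\to D(\HH)$ of the form $p(t)=p(0)+\int_0^t\dot p$, with $\dot p$ Bochner integrable in trace norm. Convergence $p_n\to p$ means
\[
\|p_n(0)-p(0)\|_1+\int_0^\tau\|\dot p_n-\dot p\|_1\,dt\to0 .
\]

{\it {\bf Definition 2} (regular dynamics): A dynamics is regular if there are jointly strongly continuous unitaries $U_t(\rho)$, with $U_0=I$ and $U_{t+s}(\rho)=U_t(g_s\rho)U_s(\rho)$, such that
\[
p_\rho(t)=U_t(\rho)^\dagger g_t(\rho)U_t(\rho)
\]
is, on every bounded interval, a path that depends continuously on $\rho$.}\\

This covers every dynamics generated by an equation
\begin{equation}\label{general}
\dot\rho=-i[H+T(\rho),\rho]+F(\rho),
\end{equation}
where $H$ is self-adjoint and possibly unbounded, $T$ is bounded, self-adjoint and norm continuous in $\rho$, and $F$ is continuous in trace norm. Indeed, let $U_t(\rho)$ be the Dyson propagator of $H+T(g_t\rho)$. Equation (\ref{general}), read in the interaction picture, states that $\dot p_\rho=U_t^\dagger F(g_t\rho)U_t$, and this is jointly continuous in $(t,\rho)$. For Eq.~(\ref{source}), the operator $\Gamma$ may be unbounded or discontinuous, as long as $\{\Gamma(\rho),\rho\}$ is continuous.

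\section{Construction of channels along a trajectory}

We use the following standard facts.

1) $\|A^{1/2}-B^{1/2}\|_2^2\le\|A-B\|_1$ for $A,B\ge0$ \cite{PS}.

2) The map $A\mapsto|A|$ is continuous in trace norm \cite{Kosaki}.

3) If a $2\times2$ block operator is positive, with diagonal blocks $B,B'$, then its upper right block is $B^{1/2}AB'^{1/2}$ with $\|A\|\le1$.

4) For states, $\|R-R'\|_1\le2\,(1-\|R'^{1/2}R^{1/2}\|_1^2)^{1/2}$ \cite{FvG}.

The first step is to split a velocity into a rotation of eigenvectors and a remainder, in a way that stays continuous at degeneracies. Fix $\beta>0$ and put
\[
\phi_u(\lambda)=(2\lambda^\beta)^{1/2}e^{-u\lambda^\beta},\qquad
{\cal E}^\beta_\rho(X)=\int_0^\infty\phi_u(\rho)X\phi_u(\rho)\,du .
\]
Since $\int\phi_u(\rho)^2du=P_\rho$, this map is completely positive and contracts the trace norm. Its values are supported in $\HH_\rho$, and $\Tr{\cal E}^\beta_\rho(X)=\Tr P_\rho X$.

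For a function $k$ of two variables, let $k_\rho(X)$ be the operator with entries $k(\lambda_i,\lambda_j)X_{ij}$ in an eigenbasis of $\rho$. Then ${\cal E}^\beta_\rho=\kappa_\rho$, where
\[
\kappa(\lambda,\mu)=\frac{2(\lambda\mu)^{\beta/2}}{\lambda^\beta+\mu^\beta},\qquad\kappa(0,0)=0 .
\]

Call a pair $(\rho,X)$ {\it admissible} if $X$ is self-adjoint, trace class and traceless, and $(I-P_\rho)X(I-P_\rho)=0$. For any path, $(p(t),\dot p(t))$ is admissible at almost every $t$. The reason is that, for $y\in\ker p(t)$, the function $s\mapsto\langle y,p(s)y\rangle$ has a minimum at $s=t$. To an admissible pair we attach
\begin{equation}\label{data}
Y={\cal E}^\beta_\rho(X)=Y_+-Y_-,\qquad \nu=\Tr Y_\pm=\tfrac12\|Y\|_1,\qquad \sigma=Y_+/\nu,\qquad Z={\cal E}^1_\rho(Y_-).
\end{equation}
Here $Y_\pm$ are the positive and negative parts of $Y$, and $\sigma=0$ if $\nu=0$. Note that $Z\ge0$ and $\Tr Z=\nu\le\frac12\|X\|_1$.\\

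{\it {\bf Lemma 1}: Let admissible pairs $(\rho_n,X_n)$ converge in trace norm to an admissible pair $(\rho,X)$.

a) The operators $Y_\pm$ and $Z$ converge in trace norm. The operator $Z^{1/2}$ converges in Hilbert--Schmidt norm, and so does $\sigma^{1/2}$ if the limit has $\nu>0$.

b) If $k$ is continuous on $[0,1]^2$ and $\|B_n-B\|_2\to0$, then $\|k_{\rho_n}(B_n)-k_\rho(B)\|_2\to0$.}\\

{\it Proof:} (a) We first show that ${\cal E}^\beta_{\rho_n}(B)\to{\cal E}^\beta_\rho(B)$ for any trace class $B$ with $(I-P_\rho)B(I-P_\rho)=0$. By contractivity, linearity and taking adjoints, it is enough to treat $B=|x\rangle\langle y|$ with $x\in\HH_\rho$.

The functions $x_n(u)=\phi_u(\rho_n)x$ and $y_n(u)=\phi_u(\rho_n)y$ converge to $x(u)=\phi_u(\rho)x$ and $y(u)=\phi_u(\rho)y$, uniformly on bounded intervals. Their $L^2(du)$ norms are at most $\|x\|$ and $\|y\|$. Hence both converge weakly in $L^2$. The limit $x(\cdot)$ has norm exactly $\|x\|$, so $x_n$ converges strongly. The trace norm of the difference in question is at most
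\[
\int\|x_n(u)-x(u)\|\,\|y_n(u)\|\,du+\int\|x(u)\|\,\|y_n(u)-y(u)\|\,du .
\]
The first integral tends to zero by the Schwarz inequality. The second does so on every interval $[0,u_0]$, and its tail is small uniformly in $n$ when $u_0$ is large.

Taking $B=X$ and using contractivity gives convergence of $Y$, and then of $Y_\pm$ by fact 2. Taking $\beta=1$ and $B=Y_-$ gives convergence of $Z$. Fact 1 gives the square roots.

(b) The claim is clear for polynomial $k$. It follows in general from $\|k_\rho(B)\|_2\le\sup|k|\,\|B\|_2$ and the Weierstrass theorem. $\Box$\\

Call a path {\it elementary} if the support of $p(t)$ is a finite-dimensional subspace independent of $t$. Its nonzero eigenvalues are then bounded away from zero. With $\rho=p(t)$ and $X=\dot p(t)$, define the following operators on the support, and set them to zero on its complement:
\begin{equation}\label{ops}
\Omega=i\,h_\rho(X),\qquad M=\rho^{-1/2}Z\rho^{-1/2},\qquad J=-i\Omega-\tfrac12M,\qquad h(\lambda,\mu)=\frac{1-\kappa(\lambda,\mu)}{\mu-\lambda}.
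\end{equation}
We set $h=0$ on the diagonal, where $1-\kappa$ vanishes to second order. The function $h$ is antisymmetric, homogeneous of degree $-1$, and continuous on the closed quadrant minus the origin. Thus $\Omega=\Omega^\dagger$ and $M\ge0$. Comparing entries gives
\begin{equation}\label{split}
-i[\Omega,\rho]=X-Y,\qquad \tfrac12\{M,\rho\}=Y_-,\qquad \Tr M\rho=\nu .
\end{equation}
Now let
\begin{equation}\label{gen}
{\cal L}(B)=JB+BJ^\dagger+\sigma\Tr(MB).
\end{equation}
This is a Lindblad generator. Its jump operators are $L_{kl}=\sigma^{1/2}|k\rangle\langle l|Z^{1/2}\rho^{-1/2}$, where $k,l$ run over an orthonormal basis of any finite-dimensional space containing the support. By Eq.~(\ref{split}), ${\cal L}(\rho)=X$. The last term is a replacement, as in ref.~\cite{CGJ2}, but it is weighted by $M$ in the spirit of Bell's minimal jump rates \cite{Bell}.

The norm of $\cal L$ is integrable in time. Its propagator from $0$ to $\tau$ is therefore a channel $\Lambda[p]$ on $\HH$, and it takes $p(0)$ to $p(\tau)$.

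Along a general path, $\Omega$ and $M$ may be unbounded and nonintegrable. The next lemma shows that the channels converge nevertheless. It adapts two familiar ideas: comparison of channels through a common dilation \cite{KSW}, and removal of a cutoff by a commutator estimate \cite{DL}.\\

{\it {\bf Lemma 2} (stability): If two sequences of elementary paths $p_n$ and $p'_n$ converge to the same path $p$, then
\[
\big\|(\Lambda[p_n]\otimes\id)\Psi_{p_n(0)}-(\Lambda[p'_n]\otimes\id)\Psi_{p'_n(0)}\big\|_1\to0 .
\]}

{\it Proof:} It suffices to find, within any subsequence, a further subsequence on which the claim holds. We may therefore assume that $\dot p_n$ and $\dot p'_n$ converge to $\dot p$ almost everywhere. We suppress $n$. Unprimed symbols refer to $p_n$ and primed symbols to $p'_n$.

{\it Step 1: coupling.} On $\HH\oplus\HH$ take the Lindblad generator built from $J\oplus J'$ and $L_{kl}\oplus L'_{kl}$, with a common basis $|k\rangle$. Let it act on the first factor of $(\HH\oplus\HH)\otimes\bar\HH$, starting from the unnormalized vector $\rho(0)^{1/2}\oplus\rho'(0)^{1/2}$. The solution is a positive block operator. At time $\tau$ its diagonal blocks are the two states $R,R'$ that we wish to compare.

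Let $C(t)$ be the partial trace over $\bar\HH$ of the upper right block. Facts 3 and 4 give
\begin{equation}\label{fid}
\|R-R'\|_1\le2\,(1-|\Tr C(\tau)|^2)^{1/2}.
\end{equation}
We must therefore show that $\Tr C(\tau)\to1$. Initially $\Tr C(0)=\Tr\rho(0)^{1/2}\rho'(0)^{1/2}\to1$.

The partial traces of the diagonal blocks are $\rho(t)$ and $\rho'(t)$. Fact 3 then gives $C=\rho^{1/2}A\rho'^{1/2}$ at each time, with $\|A\|\le1$. The equation of motion for $C$ reads
\[
\dot C=JC+CJ'^\dagger+\sigma^{1/2}\sigma'^{1/2}\Tr(Z^{1/2}AZ'^{1/2}).
\]

{\it Step 2: cutoff.} For $\eta>0$ put $\chi=\rho(\rho+\eta)^{-1}$ and $f=\Tr(\chi C\chi')$. Then
\begin{equation}\label{bdry}
|f-\Tr C|\le e_\eta(\rho)+e_\eta(\rho'),\qquad e_\eta(\rho)=\|(I-\chi)\rho^{1/2}\|_2 .
\end{equation}
The function $e_\eta$ is continuous, and it tends to zero at each fixed $\rho$ as $\eta\to0$. Differentiation gives $\dot f=\Tr(AW)$, so that $|\dot f|\le\|W\|_1$, where
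\begin{equation}\label{W}
W=E'D+D'^\dagger E+\zeta\,Z'^{1/2}Z^{1/2},
\end{equation}
\[
E=\chi\rho^{1/2},\qquad D=(\dot\chi+\chi J)\rho^{1/2},\qquad\zeta=\Tr(\chi\sigma^{1/2}\sigma'^{1/2}\chi').
\]

{\it Step 3: the limit $n\to\infty$ at fixed $\eta$.} Since $\dot\chi=\eta(\rho+\eta)^{-1}X(\rho+\eta)^{-1}$, we have $D=k_\rho(X)-m_\rho(Y_-)$ with
\[
k(\lambda,\mu)=\frac{\mu^{1/2}}{\lambda+\eta}\left[\frac{\eta}{\mu+\eta}+\lambda h(\lambda,\mu)\right],\qquad
m(\lambda,\mu)=\frac{\mu^{1/2}}{\lambda+\eta}\,\frac{\lambda}{\lambda+\mu}.
\]
The functions $\lambda h$ and $\lambda/(\lambda+\mu)$ are bounded, and continuous away from the origin. Because of the factor $\mu^{1/2}$, both $k$ and $m$ extend continuously to $[0,1]^2$.

By Lemma 1, at almost every $t$ the operators $D$, $E$ and $Z^{1/2}$ converge in Hilbert--Schmidt norm, and their primed versions have the same limits. The number $\zeta$ converges if the limiting $\nu$ is positive. Otherwise the last term of Eq.~(\ref{W}) tends to zero, its trace norm being at most $(\nu\nu')^{1/2}$. Hence $\|W-W^0\|_1\to0$, where $W^0$ is the expression (\ref{W}) with the primes deleted. In addition,
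\[
\|W\|_1\le c_{\beta,\eta}\,(\|X\|_1+\|X'\|_1),
\]
and the right side converges in $L^1[0,\tau]$.

{\it Step 4: cancellation.} We have
\[
W^0=\rho^{1/2}\Big(\{\chi,\dot\chi\}+i[\Omega,\chi^2]-\tfrac12\{M,\chi^2\}\Big)\rho^{1/2}+\Tr(\chi^2\sigma)Z .
\]
By Eq.~(\ref{split}), $\dot\chi=-i[\Omega,\chi]+\eta(\rho+\eta)^{-1}Y(\rho+\eta)^{-1}$. The terms containing $\Omega$ therefore cancel. With $b=(\eta\rho)^{1/2}(\rho+\eta)^{-1}$, what remains is
\[
W^0=\{\chi,bYb\}+\tfrac12\{I-\chi^2,Z\}-\Tr[(I-\chi^2)\sigma]\,Z .
\]
Consequently
\[
\|W^0\|_1\le w_\eta(\rho,X):=2\|bYb\|_1+\|(I-\chi^2)Z\|_1+\Tr[(I-\chi^2)Y_+].
\]
The function $w_\eta$ is defined for every admissible pair, and it is continuous on such pairs by Lemma 1. Step 3, Eq.~(\ref{bdry}) and dominated convergence now give
\begin{equation}\label{final}
\limsup_{n\to\infty}|\Tr C(\tau)-1|\le2e_\eta(p(0))+2e_\eta(p(\tau))+\int_0^\tau w_\eta(p,\dot p)\,dt .
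\end{equation}

Finally, let $\eta\to0$. At a fixed $\rho$ we have $0\le b\le\frac12$, while $b\to0$ and $\chi\to P_\rho$ strongly. The operators $Y$, $Y_+$ and $Z$ are trace class and supported in $\HH_\rho$. Thus $w_\eta\to0$ pointwise, with $w_\eta\le\frac32\|X\|_1$. The right side of Eq.~(\ref{final}) tends to zero, and Eq.~(\ref{fid}) gives the claim. $\Box$\\

{\it {\bf Theorem 1} (lifting of trajectories): For each $\beta>0$, the above construction extends to all paths. Every path $p$ on $[0,\tau]$ is assigned a channel $\Lambda[p]$ from $\HH_{p(0)}$ to $\HH_{p(\tau)}$ with the following properties.

a) $\Lambda[p]\,p(0)=p(\tau)$, and a constant path gives the identity.

b) $\Lambda[p]=\Lambda[p|_{[s,\tau]}]\circ\Lambda[p|_{[0,s]}]$ for $0\le s\le\tau$. The assignment commutes with time translations and with conjugation by a fixed unitary.

c) If $p_n\to p$, $R_n\to R$ and $\Tr_KR_n=p_n(0)$, then $(\Lambda[p_n]\otimes\id)R_n\to(\Lambda[p]\otimes\id)R$.

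d) $\|(\Lambda[p]\otimes\id)\Psi_{p(0)}\|\ge1-\int_0^\tau\nu\,dt$, where $\nu=\frac12\|{\cal E}^\beta_{p}(\dot p)\|_1$.}\\

{\it Proof:} Elementary paths are dense. Indeed, take finite-rank projectors $\Pi_n\to I$ strongly, and let $\pi_n=\Pi_n/\Tr\Pi_n$. Then
\[
q_n=(1-\tfrac1n)\big[\Pi_np\,\Pi_n+(1-\Tr\Pi_np)\,\pi_n\big]+\tfrac1n\pi_n
\]
is elementary, and $q_n\to p$ by dominated convergence.

Let $q_n\to p$ be any elementary sequence. By Lemma 2, the states $(\Lambda[q_n]\otimes\id)\Psi_{q_n(0)}$ form a Cauchy sequence whose limit does not depend on the choice of $q_n$. By fact 1, $\Psi_{q_n(0)}$ may be replaced with $\Psi_{p(0)}$. Taking matrix elements in the second factor, we find that $\Lambda[q_n](|i\rangle\langle j|)$ converges whenever $|i\rangle,|j\rangle$ are eigenvectors of $p(0)$ with nonzero eigenvalues. Channels are contractions, so $\Lambda[q_n]$ converges on all trace class operators on $\HH_{p(0)}$. The limit is a channel, which we take as $\Lambda[p]$. The same density argument gives
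\begin{equation}\label{conv}
(\Lambda[q_n]\otimes\id)R\to(\Lambda[p]\otimes\id)R\qquad\text{for every $R$ supported in }\HH_{p(0)}\otimes\KK .
\end{equation}

Property (a) passes to the limit. The range of $\Lambda[p]$ is supported in $\HH_{p(\tau)}$, because the positive operators dominated by multiples of $p(0)$ span a dense subspace of the domain. Property (b) holds for elementary paths, and it passes to the limit because restrictions and conjugates of $q_n$ approximate those of $p$.

For (c), note that $R_n$ is supported in $\HH_{p_n(0)}\otimes\KK$. By Eq.~(\ref{conv}) there is an elementary $q_n$ within $1/n$ of $p_n$ such that $(\Lambda[q_n]\otimes\id)R_n$ is within $1/n$ of $(\Lambda[p_n]\otimes\id)R_n$. Then $q_n\to p$, and (c) follows from contractivity and Eq.~(\ref{conv}).

For (d), first let $p$ be elementary and write $\Psi=\Psi_{p(0)}$. Let $R(t)$ be the evolved state, and let $\dot S=JS$ with $S(0)=I$. Duhamel's formula gives $R(t)\ge S\Psi S^\dagger$. Hence
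\[
\frac{d}{dt}\Tr S\Psi S^\dagger=-\Tr MS\Psi S^\dagger\ge-\Tr MR(t)=-\nu .
\]
Since $S\Psi S^\dagger$ has rank at most one, (d) follows. For general $p$ we pass to the limit, using (c), Lemma 1 and dominated convergence along a subsequence. $\Box$

\section{Extensions to entangled systems: the general existence theorem}

We can now prove the main result.\\

{\it {\bf Theorem 2}: Every regular dynamics has a well-behaved extension. In particular, this holds for every dynamics generated by Eq.~(\ref{general}), whether or not it is essentially dissipative. For each $\beta>0$ such an extension is
\begin{equation}\label{ext}
g^K_t(R)=(\Lambda_{t,\rho}\otimes\id)R,\qquad\rho=\Tr_KR,\qquad
\Lambda_{t,\rho}(B)=U_t(\rho)\,\Lambda[p_\rho|_{[0,t]}](B)\,U_t(\rho)^\dagger .
\end{equation}
For $F=0$ it coincides with the Polchinski extension.}\\

{\it Proof:} The state $R$ is supported in $\HH_\rho\otimes\KK$, so Eq.~(\ref{ext}) is meaningful. We may regard $\Lambda_{t,\rho}$ as a channel on all of $\HH$ by sending $B$ to $\Lambda_{t,\rho}(P_\rho BP_\rho)+(I-P_\rho)B(I-P_\rho)$.

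By Theorem 1(a), $\Lambda_{t,\rho}(\rho)=g_t(\rho)$. Together with trace preservation, this gives conditions (i) and (ii). A channel on $\KK$ leaves $\rho$ unchanged and commutes with $\Lambda_{t,\rho}\otimes\id$, which gives (iii).

Definition 2 implies $p_\rho(s+t)=U_s(\rho)^\dagger\,p_{g_s\rho}(t)\,U_s(\rho)$. Theorem 1(b) then yields
\[
\Lambda_{t+s,\rho}=\Lambda_{t,g_s\rho}\circ\Lambda_{s,\rho}\qquad\text{on }\HH_\rho .
\]
Thus $g^K_{t+s}=g^K_t\circ g^K_s$. Every later state is the image of every earlier one under a local channel, which gives (iv).

For joint continuity, let $t_n\to t$ and $R_n\to R$, with marginals $\rho_n\to\rho$. On a common interval the stopped paths $p_{\rho_n}(\min(\cdot,t_n))$ converge to $p_\rho(\min(\cdot,t))$. By Theorem 1(a,b), their channels are those appearing in Eq.~(\ref{ext}). Theorem 1(c) and the strong continuity of $U$ give $g^K_{t_n}(R_n)\to g^K_t(R)$.

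If $F=0$, each $p_\rho$ is constant, and $\Lambda_{t,\rho}$ is conjugation by $U_t(\rho)$. $\Box$\\

In finite dimension, wherever $\rho=\Tr_KR$ is invertible, the extension obeys
\begin{equation}\label{explicit}
\dot R=-i[H+T(\rho)+\Omega,R]-\tfrac12\{M,R\}+\sigma\otimes\Tr_H(MR).
\end{equation}
Here $\Omega$, $M$ and $\sigma$ are computed from Eqs.~(\ref{data}) and (\ref{ops}) with $X=F(\rho)$. The last term restores to the environment exactly what the anticommutator removes from it. This is the term that the Polchinski ansatz lacks.\\

{\it {\bf Corollary (Theorem 2)}: The extensions of regular dynamics on different noninteracting subsystems commute, and their product is a tensor product of channels, each determined by its own reduced state. In finite dimension, if the local dynamics never decrease the local entropies, then the joint dynamics never decreases the total entropy.}\\

{\it Proof:} Each extension leaves the other reduced states unchanged, and hence also the other channels. The total entropy is the sum of the local entropies minus the relative entropy of the joint state with respect to the product of its marginals. Local channels cannot increase this relative entropy. $\Box$\\

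As an example, take $H=T=0$ and $F(\rho)=-\rho(\ln\rho+{\sf S})$ in finite dimension, where ${\sf S}=-\Tr\rho\ln\rho$. This is the simplest steepest entropy ascent equation. Its solution is $g_t(\rho)=\rho^a/\Tr\rho^a$ with $a=e^{-t}$. The field $F$ is essentially dissipative and is not Lipschitz. Equation (\ref{explicit}) holds with $\Omega=0$, $M=(\ln\rho+{\sf S})_+$ and $\sigma\propto\rho\,(\ln\rho+{\sf S})_-$.

\section{The cost of essential dissipation}

Equation (\ref{explicit}) turns entangled pure states into mixed states. We now show that some mixing is unavoidable, and we find the optimal amount.

Let $\lambda_k(\rho)$ be the eigenvalues in decreasing order, padded with zeros. For a given extension, with environment $\KK=\bar\HH$, put
\[
\Delta(\rho,\rho')=\tfrac12\sum_k|\lambda_k(\rho)-\lambda_k(\rho')|,\qquad
\delta(s,\rho)=1-\|g^K_s(\Psi_\rho)\| .
\]
Thus $\delta$ is the weight that an initially pure state loses from its leading eigenvector. Define the {\it spectral variation} and the {\it accumulated mixing} along a trajectory by
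\[
{\cal V}(t,\rho)=\sup\sum_j\Delta(g_{t_j}\rho,g_{t_{j+1}}\rho),\qquad
{\cal M}(t,\rho)=\sup\sum_j\delta(t_{j+1}-t_j,g_{t_j}\rho),
\]
where the suprema run over partitions of $[0,t]$.\\

{\it {\bf Theorem 3}: a) Every extension that satisfies condition (i) has $\delta(s,\rho)\ge\Delta(\rho,g_s\rho)$, and therefore ${\cal M}\ge{\cal V}$.

b) For a regular dynamics, the extensions (\ref{ext}) satisfy ${\cal M}(t,\rho)\to{\cal V}(t,\rho)$ as $\beta\to\infty$, for all $t$ and $\rho$. Hence $\cal V$ is the infimum of $\cal M$ over all well-behaved extensions.}\\

{\it Proof:} (a) Let $R=g^K_s(\Psi_\rho)$, and let $\Phi$ project on a leading eigenvector of $R$, so that $R\ge(1-\delta)\Phi$. The two marginals of $\Phi$ have the same eigenvalues $\mu_k$. By condition (i), the marginals of $R$ have eigenvalues $\lambda_k(g_s\rho)$ and $\lambda_k(\rho)$. By the min-max principle, both are at least $(1-\delta)\mu_k$. Hence
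\[
1-\Delta=\sum_k\min\{\lambda_k(\rho),\lambda_k(g_s\rho)\}\ge1-\delta .
\]

(b) Write $p=p_\rho$, which has the same spectrum as $g_t(\rho)$. Applying Theorem 1(d) on each interval of a partition, and using unitary covariance, we get
\[
{\cal M}(t,\rho)\le\tfrac12\int_0^t\|{\cal E}^\beta_p(\dot p)\|_1\,ds .
\]
As $\beta\to\infty$, $\kappa(\lambda,\mu)$ tends to $1$ for $\lambda=\mu>0$ and to $0$ otherwise. Thus ${\cal E}^\beta_p(\dot p)$ tends to $\sum_{\lambda>0}\Pi_\lambda\dot p\,\Pi_\lambda$, where $\Pi_\lambda$ are the eigenprojectors of $p(s)$. The convergence is in trace norm, since it holds on matrix units and all these maps are contractions.

The Lidskii--Mirsky inequality $2\Delta(\rho,\rho')\le\|\rho-\rho'\|_1$ \cite{Markus} makes the eigenvalue sequence absolutely continuous in $\ell^1$. Therefore ${\cal V}=\frac12\int\sum_k|\dot\lambda_k|\,ds$.

At almost every time, $p$ and all the $\lambda_k$ are differentiable. First-order perturbation theory \cite{Kato} then identifies the derivatives of the eigenvalues equal to a given $\lambda>0$ with the eigenvalues of $\Pi_\lambda\dot p\,\Pi_\lambda$ on that eigenspace. A vanishing eigenvalue is at a minimum and has zero derivative. So
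\[
\sum_k|\dot\lambda_k|=\Big\|\sum_{\lambda>0}\Pi_\lambda\dot p\,\Pi_\lambda\Big\|_1 .
\]
Dominated convergence gives $\limsup_{\beta\to\infty}{\cal M}\le{\cal V}$, and part (a) gives the reverse inequality. $\Box$\\

{\it {\bf Corollary (Theorem 3)}: If a dynamics changes the spectrum of some state, then no extension satisfying (i) takes all pure states to pure states.}\\

Equations of the form (\ref{source}) preserve pure states \cite{GS}. An essentially dissipative extension therefore cannot be obtained by writing an equation of that form on $\HH\otimes\KK$, however nonlocal its generator may be. The obstruction found in ref.~\cite{GS} comes from the preservation of purity. Once purity is given up, Eq.~(\ref{ext}) is manifestly local.

\section{Dynamics without a well-behaved extension}

It remains to ask whether the regularity in Theorem 2 can be dropped. Let $\dim\HH=d<\infty$. Call a continuous curve of states $\rho(t)$, $0\le t\le\tau$, {\it divisible} if there are jointly continuous channels $\Lambda_{t,s}$, $s\le t$, such that
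\[
\Lambda_{s,s}=\id,\qquad\Lambda_{t,s}\Lambda_{s,r}=\Lambda_{t,r},\qquad\Lambda_{t,s}\rho(s)=\rho(t).
\]

{\it {\bf Theorem 4}: a) A continuous curve of invertible states is divisible if and only if $U(t)^\dagger\rho(t)U(t)$ has bounded variation for some continuous family of unitaries $U(t)$.

b) If a dynamics has a well-behaved extension, each of its trajectories of invertible states is divisible.}\\

{\it Proof:} (a) Suppose that such unitaries exist. Parametrized by arc length, the rotated curve is an elementary path. Its propagators, taken in the original time and rotated back, provide $\Lambda_{t,s}$.

For the converse we use the determinant of a channel, following Wolf and Cirac \cite{WC}. Let $\Lambda$ be an invertible channel. Let $\xi$ be its normalized Choi state, with largest eigenvalue $1-\epsilon$. The arithmetic-geometric mean inequality, applied to the $d^2$ squared singular values of $\Lambda$, gives
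\[
1-\epsilon\ge\Tr\xi^2\ge|\det\Lambda|^{2/d^2},\qquad\text{so that}\qquad\epsilon\le-\frac{2}{d^2}\ln|\det\Lambda| .
\]
The leading eigenvector of $\xi$ yields a Kraus operator $B$ with $B^\dagger B\le I$ and $\Tr(I-B^\dagger B)=d\epsilon$. We measure maps in the norm induced by the trace norm. The remaining Kraus operators form a map of norm at most $d\epsilon$. Also, $B$ is within $d\epsilon$ of the unitary in its polar decomposition. Hence $\Lambda$ is within $3d\epsilon\le-(6/d)\ln|\det\Lambda|$ of a unitary channel.

Each $\Lambda_{t,0}$ is a product of channels close to the identity, so it is invertible. The function $\ell(t)=-(6/d)\ln|\det\Lambda_{t,0}|$ is thus finite, continuous and nondecreasing. Approximate each step of a dyadic partition by a unitary channel as above, and let ${\cal U}_t$ be the product of these channels up to time $t$. Telescoping gives, at the points of the partition,
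\begin{equation}\label{tele}
\|\Lambda_{t,s}-{\cal U}_t\,{\cal U}_s^{-1}\|\le\ell(t)-\ell(s).
\end{equation}
By compactness and a diagonal argument, there is a single family ${\cal U}_t$ satisfying (\ref{tele}) at all dyadic points. The same inequality makes it uniformly continuous, so it extends to $[0,\tau]$. It can then be written as conjugation by a continuous unitary $U(t)$. Applying (\ref{tele}) to $\rho(s)$ gives
\[
\|{\cal U}_t^{-1}\rho(t)-{\cal U}_s^{-1}\rho(s)\|_1\le\ell(t)-\ell(s),
\]
which is bounded variation.

(b) Take $\KK=\bar\HH$ and let $\rho$ be invertible. By the Choi--Jamio{\l}kowski correspondence, every state with the same $\KK$-marginal as $\Psi_\rho$ equals $(\Lambda\otimes\id)\Psi_\rho$ for a unique channel $\Lambda$. Condition (i) therefore defines channels $\Lambda_{s,\rho}$ through $g^K_s(\Psi_\rho)=(\Lambda_{s,\rho}\otimes\id)\Psi_\rho$. They are jointly continuous in $(s,\rho)$ and take $\rho$ to $g_s(\rho)$.

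Exchanging the factors, every $R$ with $\Tr_KR=\rho$ equals $(\id\otimes{\cal N})\Psi_\rho$ for some channel $\cal N$. Condition (iii) then gives $g^K_s(R)=(\Lambda_{s,\rho}\otimes\id)R$. The semigroup law, applied to $\Psi_\rho$, yields $\Lambda_{t+s,\rho}=\Lambda_{t,g_s\rho}\Lambda_{s,\rho}$ whenever $g_s\rho$ is invertible. The channels $\Lambda_{t-s,\,g_s\rho}$ make the trajectory divisible. $\Box$\\

For a counterexample, let $v$ be continuous, $2\pi$-periodic and nowhere differentiable, with $|v|\le1$. In spherical coordinates,
\[
\Theta(r,\theta,\varphi)=\big(r+\tfrac12r(1-r)\sin\theta\;v(\varphi),\ \theta,\ \varphi\big)
\]
is a homeomorphism of the Bloch ball. Conjugating the rotation $\varphi\mapsto\varphi+t$ by $\Theta$ defines a qubit dynamics. Along the orbit of $\Theta(\frac12,\frac\pi2,0)$ the Bloch radius is $\frac12+\frac18v(t)$. The states on this orbit are invertible, and their eigenvalues have unbounded variation. No unitary frame changes the eigenvalues, so by Theorem 4 this dynamics has no well-behaved extension.

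\section{Summary}

Essential dissipation is no obstacle to a consistent nonlinear dynamics of entangled systems. Every well-posed equation of the form (\ref{general}) has a continuous extension that acts by local channels, commutes with remote operations and never increases entanglement. This holds in any separable Hilbert space, for states of any rank, and the extension reduces to Polchinski's when the dissipative term is absent. The price is a loss of purity, whose optimal accumulated value is the total variation of the local spectrum.

Some limits should be noted. At singular states and in infinite dimension the extension is defined as a limit, and we do not claim that it has a bounded generator. The infimum in Theorem 3 is approached as $\beta\to\infty$, and we do not claim that it is attained. Theorem 4 characterizes single trajectories of invertible states in finite dimension, so it is only a partial converse to Theorem 2. Interactions between the subsystems have not been considered.

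\end{document}
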